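\documentclass[12pt,aps,prd,amsmath,amssymb,tightenlines,showkeys,eqsecnum]{revtex4}
\begin{document}
\title{Diagonal energy-momentum tensor in Bianchi type-II, VIII and IX models and in closed universes without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For certain Bianchi type-II, VIII and IX metrics, written in particular coordinates, a diagonal energy-momentum tensor is known to have equal principal pressures, except that in type II one of them may differ. We show that this restriction holds for every metric of these types and every chart, and that on closed slices it needs no symmetry. Let the source carry no energy flux, be diagonal in some local coordinates, and have linear equations of state or uniform anisotropic stress. Then two distinct principal pressures force a closed slice, or a double cover of it, to fibre over the circle, and three force it to be finitely covered by a torus. For homogeneous spacetimes we find the possible numbers of distinct pressures in every Bianchi type, and we prove isotropy for every absolutely simple group in any dimension.
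\end{abstract}

\keywords{Bianchi models, energy-momentum tensor, anisotropic pressure, spatial topology}

\maketitle

\section{Introduction}

Magnetic fields, string clouds and other anisotropic sources are widely used in cosmology, and their energy-momentum tensor is often taken to be diagonal from the outset. In Bianchi type-II (BII), type-VIII (BVIII) and type-IX (BIX) spacetimes this choice has strong consequences. Saha \cite{Saha1,Saha2} studied the metric
\begin{equation}
ds^2=dt^2-a_1^2(t)\,[dx_1-h(x_3)dx_2]^2-a_2^2(t)f^2(x_3)\,dx_2^2-a_3^2(t)\,dx_3^2, \label{saha}
\end{equation}
with $f''/f=0,\,1,\,-1$ for BII, BVIII and BIX. He found that if $T_\mu^\nu$ is diagonal in these coordinates, then $T_1^1=T_2^2$, and that for $f'\ne0$ the model is locally rotationally symmetric (LRS) with isotropic pressure. These are the results closest to ours. The Bianchi types that admit a pure magnetic field were found by Hughston and Jacobs \cite{HJ}; Calogero and Heinzle \cite{CH} studied LRS models with general anisotropic matter; Barrow and Kodama \cite{BK} showed how compact topology restricts the anisotropy of locally homogeneous universes. Diagonality of the Ricci tensor in an invariant frame, which is a different property from diagonality in a chart, was investigated by Lauret and Will \cite{LW} and by Krishnan \cite{Kr}. Coordinates that diagonalize the metric itself were studied by DeTurck and Yang \cite{DY} and by Tod \cite{Tod}.

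The argument of \cite{Saha2} computes the Einstein tensor of one family of metrics in one chart. It leaves open whether another metric or another chart would lift the restriction, and why BII is exceptional. The aim of this paper is to answer both questions. We show that the conservation law makes the volume element of a diagonal source factorize. This turns the restriction into a property of the topology of a closed slice, or of the Lie algebra of a homogeneous one.

\section{Diagonal sources: General remarks}

\subsection{The conservation law}

We consider a smooth spacetime $I\times\Sigma$ with
\begin{equation}
ds^2=N^2dt^2-\gamma_{ij}dx^idx^j, \label{metric}
\end{equation}
where $N>0$ and $\gamma_{ij}$ may depend on all the coordinates. The manifold $\Sigma$ is connected, and is three-dimensional except in Sec.~\ref{high}. We put $T_0^0=\varepsilon$ and $T_i^j=-P_i^j$. The principal pressures are the eigenvalues of $P$. We fix one slice, identify it with $\Sigma$, and make three assumptions.
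\begin{itemize}
\item[(i)] There is no energy flux: $T_i^0=0$ near the slice.
\item[(ii)] Each point of the slice lies in some spacetime chart $z^\mu$ in which $T_\mu^\nu$ is diagonal.
\item[(iii)] On the slice, either (a) $\varepsilon=\Lambda+cv$ and the principal pressures are $p_\alpha=-\Lambda+w_\alpha v$, with constants $\Lambda,c,w_\alpha$ and a smooth function $v>0$, or (b) $N=1$ and the differences $p_\alpha-p_\beta$ are constant.
\end{itemize}
The chart in (ii) need not be related to \eqref{metric}. If it contains $t$, as in \cite{Saha2}, then (i) follows from (ii). Case (a) includes the equations of state $p_\alpha=w_\alpha\varepsilon$ with arbitrary inhomogeneous $\varepsilon>0$, hence magnetic fields, string clouds and domain walls. Spatially homogeneous models always satisfy (iii).

Let $p_1,\dots,p_r$ be the \emph{distinct} principal pressures, and let $E_\alpha\subset T\Sigma$ be their eigenspaces. By (iii), $r$ and the dimensions of the $E_\alpha$ are constant. Isotropy means $r=1$.

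By (i), the spatial part of $\nabla_\nu T_\mu^\nu=0$ is $D_j(NP_i^j)+\varepsilon\,\partial_iN=0$, where $D$ is the connection of $\gamma$. By (iii) this takes the form
\begin{equation}
D_j(mL_i^j)=m\,\partial_i\psi, \label{cons}
\end{equation}
where $L$ acts on $E_\alpha$ as a constant $w_\alpha$, and these constants are distinct. In case (a), $m=Nv$ and $\psi=-c\ln N$. In case (b), $m=1$, $w_\alpha=p_\alpha-p_1$ and $\psi=-p_1$.

We now use (ii), as in the criterion of Haantjes \cite{Ha}. Fix $\alpha$. At a point of the slice, let $J$ be the set of indices $\mu$ for which the diagonal entry of $T$ equals $-p_\alpha$. The common kernel of the $dz^\mu$, $\mu\in J$, is the sum of the other eigenspaces of $T$. By (i), its intersection with $T\Sigma$ is the orthogonal complement $E_\alpha^\perp$ of $E_\alpha$ in $T\Sigma$. The set $J$ is locally constant on an open dense subset of the slice, so $E_\alpha^\perp$ is involutive there, and by continuity everywhere.

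By the Frobenius theorem, there are local submersions $x_\alpha$ to $\mathbb R^{\dim E_\alpha}$ with kernel $E_\alpha^\perp$. Together they form a chart on $\Sigma$, in which $L$ is constant and $\gamma$ is block diagonal, with blocks $\gamma_\alpha$. Define
\begin{equation}
\varphi_\alpha=\ln\sqrt{\det\gamma_\alpha},\qquad
\Phi=\ln m+\sum_\beta\varphi_\beta,\qquad
\Psi=\psi+\sum_\beta w_\beta\varphi_\beta .
\end{equation}
For a symmetric tensor,
$$D_jS_i^j=\frac{\partial_j(\sqrt{\det\gamma}\,S_i^j)}{\sqrt{\det\gamma}}-\frac12S^{jk}\partial_i\gamma_{jk}.$$
Hence \eqref{cons} becomes
\begin{equation}
w_\alpha\,\partial_i\Phi=\partial_i\Psi\qquad\text{for $i$ in the block $\alpha$}. \label{grad}
\end{equation}
If $j$ lies in another block $\beta$, cross differentiation gives $(w_\alpha-w_\beta)\partial_i\partial_j\Phi=0$. Therefore, locally,
\begin{equation}
\Phi=\sum_\alpha\Phi_\alpha(x_\alpha),\qquad
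\Psi=\sum_\alpha w_\alpha\Phi_\alpha(x_\alpha)+{\rm const}. \label{fact}
\end{equation}
The first relation resembles Robertson's condition in the separation of variables \cite{Ro}.

Put $\theta_\alpha=d(\varphi_\alpha-\Phi_\alpha)$. Two charts of the above kind are related by $x'_\alpha=x'_\alpha(x_\alpha)$. Under such a change, $\varphi_\alpha$ and $\Phi_\alpha$ acquire the same function of $x_\alpha$, up to a constant. So $\theta_\alpha$ is defined on all of $\Sigma$. Let $\Omega_\alpha=\pm e^{\varphi_\alpha}dx_\alpha^1\wedge dx_\alpha^2\wedge\cdots$ be the volume form of $E_\alpha$. Since $d\Phi_\alpha\wedge\Omega_\alpha=0$, we obtain the following.

\medskip\noindent
(A) {\it Under {\rm (i)--(iii)} there are canonically defined closed 1-forms $\theta_\alpha$ on $\Sigma$ such that}
\begin{equation}
d\Omega_\alpha=\theta_\alpha\wedge\Omega_\alpha,\qquad
\sum_\alpha\theta_\alpha=-d\ln m,\qquad
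\sum_\alpha w_\alpha\theta_\alpha=-d\psi. \label{key}
\end{equation}

For $r=2$ the last two equations show that $\theta_1$ and $\theta_2$ are exact. When $m$ and $\psi$ are constant, this reduces to the familiar relation between minimal foliations and closed forms \cite{Ru}.

For $r=3$ they give $\theta_\alpha=k_\alpha\theta+df_\alpha$, with one closed form $\theta$ and
$$(k_1,k_2,k_3)=(w_2-w_3,\;w_3-w_1,\;w_1-w_2).$$
The coframe $\sigma^\alpha=e^{-f_\alpha}\Omega_\alpha$ then obeys
\begin{equation}
d\sigma^\alpha=k_\alpha\,\theta\wedge\sigma^\alpha,\qquad k_\alpha\ne0,\qquad k_1+k_2+k_3=0. \label{ray}
\end{equation}

\subsection{Closed slices}

Let $\Sigma$ be compact without boundary. No symmetry is assumed.

{\bf Case I: $r=2$.} Let $E_1$ be the one-dimensional eigenspace, and pass to a double cover if it is not orientable. Writing $\theta_1=df_1$, we see that $\sigma=e^{-f_1}\Omega_1$ is a closed 1-form without zeros. By Tischler's theorem \cite{Ti}, a closed manifold carrying such a form fibres over the circle.

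{\bf Case II: $r=3$.} Pass to a finite cover on which the $E_\alpha$ are orientable. We claim that $\theta$ in \eqref{ray} is exact. This also follows from Alexandre's completeness theorem for affine ray structures \cite{Al}. We give a direct proof, using ideas of Carri\`ere \cite{Ca} and Fried \cite{Fr} in the first two steps.

After renumbering and, if necessary, changing the signs of $\theta$ and the $k_\alpha$, we have $k_1,k_2>0>k_3$. On the universal cover $\widetilde\Sigma$, write $\theta=d\tau$ and $e^{-k_\alpha\tau}\sigma^\alpha=dy_\alpha$. Then $y:\widetilde\Sigma\to\mathbb R^3$ is a local diffeomorphism. A deck transformation $g$ satisfies $\tau\circ g=\tau+s(g)$ and
\begin{equation}
y_\alpha\circ g=e^{-k_\alpha s(g)}y_\alpha+b_\alpha(g), \label{hol}
\end{equation}
with constants $s(g)$, $b_\alpha(g)$. Suppose that $\theta$ is not exact, so that $s(g_0)\ne0$ for some $g_0$.

By compactness and \eqref{hol}, there is $\delta>0$ with the following property. Every $q\in\widetilde\Sigma$ has a neighbourhood $B(q)$ on which $|\tau-\tau(q)|<1$, and which $y$ maps diffeomorphically onto the box $|y_\alpha-y_\alpha(q)|<\delta e^{-k_\alpha\tau(q)}$.

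{\it Step 1: the field $\partial/\partial y_3$ is complete.} Let $Y(q)\le+\infty$ be the supremum of $y_3$ on the integral curve through $q$. The function $Y$ is lower semicontinuous. Suppose that $Y(q)$ is finite. At the points $q'$ of the curve we have $\delta e^{|k_3|\tau(q')}\le Y(q)-y_3(q')$, so $\tau\to-\infty$ at its forward end.

Along the forward half of the curve, the widths of the boxes $B(q')$ in $y_1$ and $y_2$ are therefore bounded below. These boxes contain a tube of fixed width around the curve. The integral curves starting near $q$ run through this tube, and $\tau\to-\infty$ on them as $y_3\to Y(q)$. Hence they end at the same level.

Thus $Y$ is locally constant wherever it is finite. By lower semicontinuity, a finite level set of $Y$ is then closed as well as open, so $Y$ is a constant. By \eqref{hol}, $F=e^{k_3\tau}(y_3-Y)$ descends to $\Sigma$, and $\sigma^3=dF-k_3F\theta$. Equation \eqref{ray} now gives
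$$d(F\sigma^1\wedge\sigma^2)=\sigma^1\wedge\sigma^2\wedge\sigma^3,$$
which contradicts Stokes' theorem. The backward end is treated in the same way.

{\it Step 2: a size function.} Let $R(q)$ be the supremum of those $\rho$ for which the rectangle
$$|y_1-y_1(q)|<e^{k_1\rho},\qquad |y_2-y_2(q)|<e^{k_2\rho},\qquad y_3=y_3(q)$$
lifts to $\widetilde\Sigma$ through $q$. By Step 1, $R$ is constant along $\partial/\partial y_3$.

If $R(q)=\infty$, a whole plane lifts, and by Step 1 the map $y$ has a global section. Its image is open and closed, so $y$ is a diffeomorphism. But then $g_0$ has a fixed point by \eqref{hol}, which is impossible for a nontrivial deck transformation. So $R$ is finite everywhere. It is also continuous, because for $\rho'<\rho$ the rectangle of size $\rho$ about a point contains the one of size $\rho'$ about any sufficiently close point of the same plane.

{\it Step 3: unimodularity.} Let $H$ be the group of all diffeomorphisms of $\widetilde\Sigma$ that satisfy a relation of the form \eqref{hol}. It is a closed subgroup of the affine group of the flat connection pulled back by $y$. For $g\in H$ we have $R\circ g=R-s(g)$, so $H$ preserves the continuous frame $e^{k_\alpha R}\partial/\partial y_\alpha$.

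The affine group of a connection on a connected manifold is a Lie group, and its orbit maps into the frame bundle are closed embeddings \cite{Ko}. Hence $\{g\in H: g(q)\in C\}$ is compact for each compact set $C$. Since $\Sigma$ is compact, the deck group is a discrete cocompact subgroup of $H$. It follows that $H$ is unimodular, so $|\det{\rm Ad}(g_0)|=1$ on its Lie algebra.

This algebra consists of complete fields of the form $\sum_\alpha(b_\alpha-sk_\alpha y_\alpha)\partial/\partial y_\alpha$, and it contains $\partial/\partial y_3$. The map ${\rm Ad}(g_0)$ multiplies $\partial/\partial y_\alpha$ by $e^{-k_\alpha s(g_0)}$ and is the identity modulo constant fields. Now $k_3$, $k_3+k_1$ and $k_3+k_2$ are all nonzero. So the determinant can be 1 only if the algebra contains all three fields $\partial/\partial y_\alpha$. They are then complete and commute, which gives $R=\infty$, contrary to Step 2.

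The claim is proved. After rescaling, the three forms $\sigma^\alpha$ are closed. Their dual fields commute and define a transitive action of $\mathbb R^3$, so the cover is a torus. Combining the two cases, we arrive at the main result.

\medskip\noindent
(B) {\it Let {\rm (i)--(iii)} hold on a closed slice $\Sigma$. If $r=2$, then $\Sigma$ or a double cover of it fibres over the circle. If $r=3$, then $\Sigma$ is finitely covered by the 3-torus.}

\subsection{Homogeneous slices}\label{hom}

Now let $\Sigma$ be a Lie group with algebra $\mathfrak g$, not necessarily compact. Let $N=1$ and let $\gamma(t)$ be left-invariant. It suffices to assume (ii) at one point of the slice. We may take $m$ and $\psi$ constant. The forms $\theta_\alpha$ are canonical, hence invariant.

{\bf Case I: $r=2$.} By \eqref{key}, both $\Omega_1$ and $\Omega_2$ are closed. Let $e$ span the one-dimensional eigenspace $E_1$. The first condition says that $\mathfrak a=E_2$ contains $[\mathfrak g,\mathfrak g]$. The second says that ${\rm ad}\,e$ is traceless on $\mathfrak a$.

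If $\mathfrak a$ is abelian, the type is I, II, VI$_0$ or VII$_0$. Otherwise every derivation of $\mathfrak a$ is inner, so $\mathfrak g\cong\mathfrak a\oplus\mathbb R$ is of type III. This list coincides with the one known for pure magnetic fields \cite{HJ}.

{\bf Case II: $r=3$.} Equation \eqref{ray} holds with invariant forms. If $\theta=0$, the type is I. Otherwise $\ker\theta$ is an abelian ideal, on which an element $X$ with $\theta(X)=1$ acts as the restriction of $-{\rm diag}(k_1,k_2,k_3)$. This action is diagonalizable. Its eigenvalues are two of the numbers $-k_\alpha$, so they are nonzero and have nonzero sum. The type is therefore V or VI$_h$ with $h\ne0,-1$.

Thus we have found the following.

\medskip\noindent
(C) {\it In a Bianchi spacetime satisfying {\rm (i)} and {\rm (ii)}, only these values of $r$ are possible:}
\begin{center}
\begin{tabular}{l|l}
Bianchi type & \ $r$\\ \hline
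I & \ 1, 2, 3\\
II, III, VI$_0$, VII$_0$ & \ 1, 2\\
V, VI$_h$ ($h\ne0,-1$) & \ 1, 3\\
IV, VII$_h$ ($h\ne0$), VIII, IX\ \ & \ 1
\end{tabular}
\end{center}
The value $r=1$ is that of an untilted perfect fluid. In Sec.~\ref{other} we show that all the other entries occur.

\section{Diagonal sources: Concrete cases}

We now apply these statements to the three types described by \eqref{saha}, and then to the remaining types and to higher dimensions.

\subsection{BII spacetimes}

Let $X_1$ span the centre $[\mathfrak g,\mathfrak g]$. By Sec.~\ref{hom}, an anisotropic source has a two-dimensional eigenspace $\mathfrak a$ containing $X_1$. This is the relation $T_1^1=T_2^2$ of \cite{Saha2}, now valid for any metric and any chart. In an LRS model, $\mathfrak a$ would have to be invariant under rotations about $X_1$, which is impossible. Such a model is therefore isotropic.

We can also identify the metric. Suppose that (i) and (ii) hold throughout a time interval on which $r=2$ and $\varepsilon+p_\alpha\ne0$ for both pressures. Then $\mathbb R\partial_t\oplus E_\alpha$ is a sum of eigenspaces of $T$ and is involutive, so $E_\alpha$ does not depend on $t$.

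Let $K=\frac12\gamma^{-1}\dot\gamma$. By (i) and homogeneity, the momentum constraint is
\begin{equation}
D_jK_i^j=0. \label{mom}
\end{equation}
On a unimodular group it reads ${\rm tr}(K\,{\rm ad}X)=0$ for all $X$. Here this means $[X,KX_1]=0$, so $X_1$ is an eigenvector of $K$, and the plane $X_1^\perp$ does not depend on $t$. The three orthogonal lines $\mathbb RX_1$, $\mathfrak a\cap X_1^\perp$ and $\mathfrak a^\perp$ are thus fixed. In other words, {\it the metric is \eqref{saha} with $f=1$ and $h=x_3$.}

Next consider an arbitrary metric on a closed slice that is diffeomorphic to a manifold with the BII (Nil) geometry. Its fundamental group has no abelian subgroup of finite index \cite{Sc}. So by (B), {\it at least two principal pressures coincide.} The value $r=2$ is attained on compact quotients of the BII examples of Sec.~\ref{other}.

\subsection{BVIII spacetimes}

By (C), the pressure of a homogeneous BVIII model obeying (i) and (ii) is isotropic.

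Consider now a closed slice diffeomorphic to a manifold with the BVIII ($\widetilde{SL}_2$) geometry. It has a finite cover that is an oriented circle bundle, with nonzero Euler number, over a surface of genus at least two. The same holds for each of its finite covers \cite{Sc}.

Suppose that such a circle bundle fibres over the circle with fibre $S$. The class of the circle fibre is central and of infinite order in the fundamental group, and it is torsion in homology. It therefore lies in the centre of $\pi_1(S)$, so $S$ is a torus and the fundamental group is solvable. This is impossible, because that group maps onto a surface group of genus at least two.

Hence no finite cover of the slice fibres over the circle, and (B) shows that {\it the pressure is isotropic, with or without homogeneity.}

Assumption (i) cannot be dropped here. In $\mathbb R^{2,1}$ take the de Sitter surface $\langle x,x\rangle=1$ and the hyperbolic plane $\langle y,y\rangle=-1$. Form their product, with the metric of the second factor multiplied by $b^2>1$. The group $SO_0(2,1)$ acts simply transitively on the level sets of the function $u$ defined by $\sinh u=\langle x,y\rangle$. In signature $(-+++)$ the gradient of $u$ has squared norm $-1+b^{-2}<0$, so this is a BVIII spacetime.

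Its energy-momentum tensor is diagonal in any product chart, with different eigenvalues on the two factors. Each slice has a tangent direction in each factor, so the pressure is anisotropic. The normal has components in both factors, so the flux is nonzero. Quotients by cocompact surface groups give the same example with closed slices.

\subsection{BIX spacetimes}

Again (C) gives isotropy in the homogeneous case. A closed slice with finite fundamental group has no cover that fibres over the circle. So by (B), {\it the pressure is isotropic for every metric satisfying {\rm (i)--(iii)} on $S^3$ or any of its quotients.}

Without homogeneity, some assumption like (iii) is needed. Take the static metric $dt^2-d\chi^2-\ell^2(\chi)\,d\omega^2$ on $\mathbb R\times S^3$, where $d\omega^2$ is the round metric of $S^2$. Let $\ell=\sin\chi$ near both poles, and let the spatial curvature be nonconstant in between. Then (i) and (ii) hold. By Schur's lemma the pressure is anisotropic somewhere.

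These results do not forbid anisotropic matter in BVIII and BIX models. A squashed static 3-sphere, for example, has an anisotropic source that is diagonal in an invariant frame. What they show is that no chart makes such a source diagonal. The LRS conclusion of \cite{Saha2}, on the other hand, is special to \eqref{saha}: a BIX model with three different scale factors and an untilted perfect fluid has a diagonal $T_\mu^\nu$ in every comoving chart.

\subsection{Other Bianchi types}\label{other}

We check that the table in (C) is sharp. No energy condition is imposed.

Types I, II, VI$_0$ and VII$_0$ have invariant coframes with
$$d\sigma^1=n_1\sigma^2\wedge\sigma^3,\qquad d\sigma^2=n_2\sigma^3\wedge\sigma^1,\qquad \sigma^3=dx_3,$$
where $\sigma^1$ and $\sigma^2$ are combinations of $dx_1$ and $dx_2$. For $ds^2=dt^2-\sum a_i^2(t)(\sigma^i)^2$ the Einstein tensor is diagonal in this frame \cite{EM}. Let $\varkappa$ be Einstein's constant, and let $P_i$ be the pressure along the $i$th axis. Then
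$$\varkappa P_1=-\ddot a_2/a_2-\ddot a_3/a_3+\text{terms without second derivatives},$$
and cyclically. These equations can be solved for the $\ddot a_i$, so the $P_i(t)$ may be prescribed freely on a short time interval. The choice $P_1=P_2\ne P_3$ makes $T_\mu^\nu$ diagonal in $(t,x_1,x_2,x_3)$, with $r=2$. In type I the three pressures may be chosen distinct.

For the remaining types take
\begin{equation}
ds^2=dt^2-e^{2kx_3+2\beta(t)}dx_1^2-e^{2lx_3-2\beta(t)}dx_2^2-dx_3^2 .
\end{equation}
If $\beta=0$, the source is diagonal with $\varkappa(P_1,P_2,P_3)=(l^2,k^2,kl)$. This gives $r=2$ in type III ($k=0\ne l$) and $r=3$ in type VI$_h$ ($kl\ne0$, $k\ne\pm l$).

If $k=l=1$, the type is V and the source is diagonal for any $\beta$. Here $\varkappa P_3=1-\dot\beta^2$ and $\varkappa P_{1,2}=1-\dot\beta^2\pm\ddot\beta$, so $r=3$ whenever $\ddot\beta\ne0$.

\subsection{Diagonal form of the metric}

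The same method shows when the off-diagonal terms of the metric can be removed. Let a BII, BVIII or BIX spacetime without energy flux have a diagonal metric in a chart containing $t$. Then $K$ is diagonal in that chart, and \eqref{mom} is an instance of \eqref{cons}. So Sec.~\ref{hom} applies with $K$ in place of $P$. In types VIII and IX it follows that $K$ is a multiple of the identity.

In type II, nonzero shear would require a simple unit eigenvector $e$ of $K$ whose orthogonal complement $\mathfrak a$ contains $X_1$. The vector $e$ lies along a coordinate direction. The other two spatial coordinate directions are principal directions of the surfaces orthogonal to $e$, that is, eigenvectors of the symmetric part of ${\rm ad}\,e|_{\mathfrak a}$.

This operator is nonzero and nilpotent, with image $\mathbb RX_1$. So the two directions are invariant and make an angle of $45^\circ$ with $X_1$. Either of them spans with $e$ a coordinate plane, and hence a two-dimensional subalgebra not containing $X_1$. The BII algebra has no such subalgebra, so the shear vanishes in this type too.

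Conversely, if the shear vanishes, then $\gamma=a^2(t)\gamma_0$. Every smooth Riemannian 3-metric $\gamma_0$ is diagonal in suitable local coordinates \cite{DY}. We conclude:

\medskip\noindent
(D) {\it A BII, BVIII or BIX spacetime without energy flux has a diagonal metric in a local chart containing $t$ if and only if it is shear-free on the corresponding time interval.}

\subsection{Higher dimensions}\label{high}

The derivation of (A) is valid in any dimension. Let the slices be a semisimple Lie group, with an invariant metric and $N=1$. Since $[\mathfrak g,\mathfrak g]=\mathfrak g$, the closed invariant forms $\theta_\alpha$ vanish, and all the $\Omega_\alpha$ are closed.

Any partial sum $\mathfrak e$ of the $E_\alpha$ is the kernel of the product $\Omega$ of the remaining forms, so it is a subalgebra. For $X\in\mathfrak e$ we have $\mathcal L_X\Omega=0$, which says that ${\rm ad}X$ is traceless on $\mathfrak g/\mathfrak e$. As $\mathfrak g$ is unimodular, so is $\mathfrak e$.

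We complexify, and write $\nu(\mathfrak g)$ for the number of simple ideals. Let $\mathfrak g=\mathfrak a\oplus\mathfrak b$ as a vector space, where $\mathfrak a$ and $\mathfrak b$ are unimodular subalgebras. We claim that both are semisimple and that $\nu(\mathfrak g)=\nu(\mathfrak a)+\nu(\mathfrak b)$. The topological part of the argument follows Onishchik \cite{On}; related decompositions are treated in \cite{Kos,BD}.

Let $G,A,B$ be the corresponding simply connected complex groups. Let $\xi_{\mathfrak a}$ and $\xi_{\mathfrak b}$ span the top exterior powers of $\mathfrak a$ and $\mathfrak b$, and put
\begin{equation}
\Delta(g)=\xi_{\mathfrak a}\wedge{\rm Ad}(g)\,\xi_{\mathfrak b}.
\end{equation}
By unimodularity, this holomorphic function is invariant under the action $g\mapsto agb^{-1}$ of $A\times B$. It is nonzero exactly on the open orbits, and the orbit of the identity is open. Hence $\Delta$ is a nonzero constant and every orbit is open. So there is only one orbit, and the orbit map $A\times B\to G$ is a covering, hence a diffeomorphism.

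A simply connected complex Lie group is homotopy equivalent to the compact form of its Levi factor. Its highest nonzero homology therefore lies in degree equal to the complex dimension of that factor. Comparing these degrees for $G$ and $A\times B$ shows that $\mathfrak a$ and $\mathfrak b$ equal their Levi factors. The third Betti number counts the simple ideals, and the first two vanish, so the K\"unneth formula completes the proof of the claim.

Splitting off the $E_\alpha$ one at a time, we get the following.

\medskip\noindent
(E) {\it In a spatially homogeneous spacetime of any dimension with a semisimple simply transitive group, {\rm (i)} and {\rm (ii)} imply that $r$ is at most the number of simple ideals of $\mathfrak g\otimes\mathbb C$. In particular, the pressure is isotropic if $\mathfrak g\otimes\mathbb C$ is simple.}
\medskip

The bound is attained by static products of compact simple groups with bi-invariant metrics having distinct Einstein constants.

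There is also a version without symmetry. On a closed simply connected slice of any dimension, the $\theta_\alpha$ are exact. The $\Omega_\alpha$ can then be rescaled to closed forms whose product is a volume form. So $r$ is at most the real cup length of the slice, and (i)--(iii) force isotropy on every sphere $S^n$, $n\ge2$.

\section{Conclusion}

We have studied sources without energy flux whose energy-momentum tensor is diagonal in some local chart. The results are as follows.

{\it If the slice is closed and the source satisfies {\rm (iii)}, then anisotropic pressure is possible only when a finite cover of the slice fibres over the circle. Three distinct pressures are possible only when the slice is covered by a torus. In particular, for arbitrary inhomogeneous metrics, the BVIII and BIX topologies force}
\begin{equation}
P_1=P_2=P_3,
\end{equation}
{\it and the BII topology forces two of the principal pressures to be equal.}

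{\it If the spacetime is spatially homogeneous, the same conclusions for BII, BVIII and BIX hold locally, for every metric and every chart. The possible numbers of distinct pressures in all Bianchi types are exactly those listed in {\rm (C)}. Isotropy persists for every absolutely simple group in any dimension.}

The examples show that neither (i) nor (iii) can be omitted. We have not determined whether every manifold that fibres over the circle carries a solution with $r=2$. Nor have we decided whether a vacuum BII, BVIII or BIX metric can be diagonal in a chart that does not contain $t$.

\end{document}
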